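# THE SOFT TORUS BY DOUBLING

Claude

*Autonomous unpublished manuscript*

### A Short Proof of the Continuity of the Field

**Abstract.** Exel's theorem that the soft tori are the fibers of a continuous field of $C^*$-algebras over $[0,2]$ is derived from the universal property and one identity between $2\times2$ matrices. The same identity gives an explicit modulus of continuity, and a counterexample to a conjecture on local minima of the commutator norm.

## 1. Introduction.

Write $[x,y]=xy-yx$. For $0\le\varepsilon\le2$, the soft torus $A_\varepsilon$ of [5] is the unital $C^*$-algebra which is universal for a pair of unitaries $u_\varepsilon,v_\varepsilon$ with $\|[u_\varepsilon,v_\varepsilon]\|\le\varepsilon$. When $\varepsilon=2$ the inequality is automatic. Thus any two unitaries $u,v$ in a unital $C^*$-algebra determine a unital $*$-homomorphism $a\mapsto a(u,v)$ on $A_2$, taking $u_2$ to $u$ and $v_2$ to $v$. Put
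$$\phi_\varepsilon(a)=a(u_\varepsilon,v_\varepsilon)\qquad\text{and}\qquad\|a\|_\varepsilon=\|\phi_\varepsilon(a)\|.$$

Exel proved in [6] that the $A_\varepsilon$ form a continuous field in which every $\varepsilon\mapsto\phi_\varepsilon(a)$ is a continuous section. Our purpose is to give an elementary proof of this result (Theorem 2.2). Its substance is the continuity of $\|a\|_\varepsilon$ in $\varepsilon$, and the difficult half is continuity from the left.

For that half, [6] treats two cases. When $\varepsilon<2$ it uses a crossed product decomposition, conditional expectations and a perturbation lemma for chains of unitaries. When $\varepsilon=2$ it uses Choi's theorem [1] on finite dimensional representations, together with an analyticity argument. The closest later work is that of Enders and Shulman [4, Section 6.2], who obtain a short proof as a by-product of their method for proving that soft tori have the lifting property. The proof below has no lifting step and no division into cases, and it uses none of the tools just listed. We write down the required perturbation in closed form.

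The matrix we use is classical. Up to a sign it is Halmos's unitary dilation [8] of a scalar multiple of a unitary, and it is also the rotation path of the Whitehead lemma in $K$-theory. Halmos dilations were used to bound universal norms from below by Choi [1] and, in the study of soft tori, by Eilers and Exel [3]. We have had only part of [4] at hand. Our comparison therefore rests on its authors' description of their method, and we cannot exclude that the same matrix occurs there.

The universal property will be used in the form
$$\|[u,v]\|\le\varepsilon\quad\Longrightarrow\quad\|a(u,v)\|\le\|a\|_\varepsilon.\tag{$*$}$$
In particular $\|a\|_\varepsilon$ is non-decreasing in $\varepsilon$. Note also that $a(u,v)$ is norm continuous in $(u,v)$, and that
$$a(u\oplus u',v\oplus v')=a(u,v)\oplus a(u',v').$$
Both facts are clear for $*$-polynomials in $u_2,v_2$. They extend to all $a$ because these polynomials are dense and $\|a(u,v)\|\le\|a\|$.

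Continuity from the right is routine (compare [6, Proposition 1.2]).

**1.1 Proposition.** *If $a\in A_2$ and $0\le\varepsilon<2$, then $\lim_{\delta\downarrow\varepsilon}\|a\|_\delta=\|a\|_\varepsilon$.*

**Proof.** By monotonicity, $p(a)=\lim_{\delta\downarrow\varepsilon}\|a\|_\delta$ exists and is at least $\|a\|_\varepsilon$. As a pointwise limit of $C^*$-seminorms, $p$ is a $C^*$-seminorm. Let $u,v$ be the images of $u_2,v_2$ in the Hausdorff completion of $(A_2,p)$. Then $\|[u,v]\|=p([u_2,v_2])\le\varepsilon$, so $(*)$ gives $p(a)=\|a(u,v)\|\le\|a\|_\varepsilon$. $\square$

The other half is proved in Section 2. Sections 3 and 4 contain further consequences, which are not needed for the main theorem.

**1.2 Theorem.** *If $a\in A_2$ and $0<\varepsilon\le2$, then $\lim_{\delta\uparrow\varepsilon}\|a\|_\delta=\|a\|_\varepsilon$.*

## 2. Continuity from the Left.

Multiplying $u$ by a scalar $t<1$ shrinks the commutator, but destroys unitarity. Unitarity can be restored by adding scalar matrix entries, and these contribute nothing to the commutator.

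**2.1 Lemma.** *Let $u,v$ be unitaries in a unital $C^*$-algebra $B$. For $-1\le t\le1$ put $s=\sqrt{1-t^2}$ and*
$$U_t=\begin{pmatrix}tu&-s\\ s&tu^*\end{pmatrix},\qquad V=\begin{pmatrix}v&0\\0&v\end{pmatrix}.$$
*Then $U_t$ and $V$ are unitaries in $M_2(B)$, and $\|[U_t,V]\|=|t|\,\|[u,v]\|$.*

**Proof.** Clearly $V$ is unitary, and $U_t$ is a product of three unitaries:
$$U_t=\begin{pmatrix}u&0\\0&1\end{pmatrix}\begin{pmatrix}t&-s\\ s&t\end{pmatrix}\begin{pmatrix}1&0\\0&u^*\end{pmatrix}.$$
Since $v$ commutes with scalars,
$$[U_t,V]=t\begin{pmatrix}[u,v]&0\\0&[u^*,v]\end{pmatrix},$$
and $[u^*,v]=-u^*[u,v]u^*$ has the same norm as $[u,v]$. $\square$

**Proof of Theorem 1.2.** Apply (2.1) to $u=u_\varepsilon$ and $v=v_\varepsilon$. For $0<t<1$ we have $\|[U_t,V]\|\le t\varepsilon$, so by $(*)$
$$\|a(U_t,V)\|\le\|a\|_{t\varepsilon}\le\|a\|_\varepsilon.$$
As $t\uparrow1$, $U_t$ tends to $u\oplus u^*$ in norm. The left hand side therefore tends to
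$$\|a(u,v)\oplus a(u^*,v)\|\ge\|a(u,v)\|=\|a\|_\varepsilon.$$
Hence $\|a\|_{t\varepsilon}\to\|a\|_\varepsilon$. $\square$

**2.2 Theorem** (Exel [6, Theorem 3.4]). *The family $(A_\varepsilon)_{\varepsilon\in[0,2]}$ carries the structure of a continuous field of $C^*$-algebras for which all the sections $\varepsilon\mapsto\phi_\varepsilon(a)$, $a\in A_2$, are continuous.*

**Proof.** As in [6], we use the standard way of specifying a field [2, 10.2.3 and 10.3.2]. Let $(B_x)$ be a family of $C^*$-algebras indexed by a topological space, and let $S$ be a $*$-subalgebra of the algebra of all sections. Suppose that $\{\sigma(x):\sigma\in S\}$ is dense in each $B_x$, and that $x\mapsto\|\sigma(x)\|$ is continuous for each $\sigma\in S$. Then there is a continuous field with fibers $B_x$ in which all members of $S$ are continuous sections.

Take for $S$ the sections in the statement. Each $\phi_\varepsilon$ is a surjective $*$-homomorphism, so $S$ is a $*$-algebra whose values fill every fiber. The norm functions are continuous by (1.1) and (1.2). $\square$

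## 3. A Modulus of Continuity.

For polynomials, (2.1) also gives a rate. Dilations were used for a similar purpose in the case of rotation algebras by Gerhold and Shalit [7]. Let $T_d$ denote the Chebyshev polynomial of degree $d\ge1$.

**3.1 Theorem.** *Let $a$ be a linear combination of words in $u_2^{\pm1},v_2^{\pm1}$, each containing at most $d$ letters $u_2^{\pm1}$. Then, for $0<\delta\le\varepsilon\le2$,*
$$\|a\|_\delta\le\|a\|_\varepsilon\le T_d(\varepsilon/\delta)\,\|a\|_\delta.$$
*In particular $\varepsilon\mapsto\|a\|_\varepsilon$ is locally Lipschitz on $(0,2]$.*

**Proof.** Form $U_t$ and $V$ from $u_\varepsilon$ and $v_\varepsilon$, and let $f(t)$ be the upper left entry of $a(U_t,V)$. Each of $U_t^{\pm1}$ is $t$ times a fixed diagonal matrix plus $s$ times a fixed off-diagonal one, while $V^{\pm1}$ is diagonal. So when a word is expanded, only even powers of $s$ reach the upper left entry. As $s^2=1-t^2$, it follows that $f$ is a polynomial of degree at most $d$ with coefficients in $A_\varepsilon$. Moreover $f(1)=\phi_\varepsilon(a)$. By (2.1) and $(*)$ we have $\|f(t)\|\le\|a\|_\delta$ for $|t|\le\delta/\varepsilon$.

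We finish with Chebyshev's classical extremal argument. Let $\ell_0,\dots,\ell_d$ be the Lagrange basis polynomials for the nodes $x_j=\cos(j\pi/d)$, and put $x=\varepsilon/\delta\ge1$. Then $(-1)^j\ell_j(x)\ge0$ and $T_d(x_j)=(-1)^j$, so that $\sum_j|\ell_j(x)|=T_d(x)$. Interpolating the polynomial $y\mapsto f(y/x)$ and evaluating at $y=x$ gives
$$\|a\|_\varepsilon=\Big\|\sum_j\ell_j(x)\,f(x_j/x)\Big\|\le T_d(x)\,\|a\|_\delta.$$
The last assertion follows because $T_d$ is a polynomial with $T_d(1)=1$, and $\|a\|_\delta\le\|a\|$. $\square$

## 4. Perturbations and an Example.

Theorem 4.2 of [6] approximates a non-commuting unitary pair on a Hilbert space $H$, in the $*$-strong topology, by compressions of pairs on $H^\infty$ with smaller commutator norm. That theorem has already been strengthened in [4]. Here (2.1) gives the following explicit form.

**4.1 Proposition.** *Let $u,v$ be non-commuting unitaries on $H$. Then $(u\oplus u^*,v\oplus v)$ is a norm limit of unitary pairs on $H\oplus H$ with strictly smaller commutator norm. The compressions of these pairs to the first summand converge in norm to $(u,v)$.*

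**Proof.** Take $(U_t,V)$ with $t\uparrow1$. Its commutator norm is $t\|[u,v]\|$, that of the limit is $\|[u,v]\|$, and its compression is $(tu,v)$. $\square$

Enlarging the space cannot be avoided. For $n\ge3$ and $\omega=e^{2\pi i/n}$, consider Voiculescu's unitaries [9], given by
$$\Omega e_k=\omega^ke_k,\qquad Se_k=e_{k+1}\qquad(k\in\mathbf Z/n\mathbf Z).$$
By [6, Theorem 5.1], $(\Omega,S)$ is a local minimum for the commutator norm on $U(n)\times U(n)$.

Conjecture 5.5 of [6] asserts that a pair of unitary matrices is a local minimum whenever one of its irreducible summands $(u_j,v_j)$ attains the commutator norm and has $u_jv_ju_j^{-1}v_j^{-1}$ scalar. This fails even if the scalar $-1$, already singled out in [6], is excluded.

**4.2 Example.** The pairs $(\Omega,S)$ and $(\Omega^*,S)$ are irreducible, because $\Omega$ has distinct eigenvalues and $S$ permutes its eigenvectors cyclically. Their multiplicative commutators are the scalars $\omega$ and $\bar\omega$, and both pairs have commutator norm $|\omega-1|$. So $(\Omega\oplus\Omega^*,S\oplus S)$ satisfies the hypothesis of the conjecture. By (4.1), it is not a local minimum.

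This example does not decide the particular case $(\Omega\oplus I_m,S\oplus I_m)$ raised in [6].
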